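\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cov}{cov}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bs}{\bar\sigma}

\begin{document}
\title[A characterization of Hilbert--Chow morphisms]{A characterization of Hilbert--Chow morphisms in higher dimensions}
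\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible symplectic manifold of dimension at least six, in which a singular prime divisor can be contracted to give a K\"ahler orbifold, is a Hilbert scheme of points on a K3 surface or a generalized Kummer variety. This extends Nagai's characterization of Hilbert squares to all higher dimensions, with no divisibility or projectivity assumption.
\end{abstract}
\maketitle

\section{Introduction}

A Kummer surface can be recognized from its sixteen exceptional curves. One would like to recognize the standard higher dimensional analogues of K3 surfaces from their exceptional divisors in the same way.

\begin{definition}
An \emph{irreducible symplectic manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$.
\end{definition}

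\begin{example}[\cite{Be}]\label{hc}
Let $T$ be a K3 surface and $A$ a complex $2$-torus. The \emph{Hilbert--Chow morphisms}
\[
\Hilb^n(T)\to T^n/\fS_n,\qquad
K_n(A)\to\{x\in A^{n+1}\mid \textstyle\sum x_i=0\}/\fS_{n+1}
\]
map irreducible symplectic $2n$-folds onto spaces with quotient singularities. For $n\ge3$ each contracts a singular prime divisor $E$, and $E^{2n}$ equals $(2n-1)!!\,(8-8n)^n$ and $(2n-1)!!\,(n+1)(-8-8n)^n$ respectively.
\end{example}

In dimension four there is the following converse.

\begin{theorem}[Nagai \cite{Na}]\label{nagai}
Suppose that a birational morphism from a projective irreducible symplectic fourfold $X$ contracts a prime divisor $E$ to a surface, with general fibre $\mathbb P^1$. If $E$ is $2$-divisible in $\Pic(X)$ and $E^4=192$, then $X$ is the Hilbert square of a K3 surface.
\end{theorem}

Much more is now known about fourfolds. The deformation type of $\Hilb^2(T)$ is characterized by intersection numbers \cite{DHMV}, and by $b_2=23$ \cite{FWZ}. In higher dimensions, resolutions of global quotients of tori and of known manifolds are studied in \cite{V1,AW1,BGMM}. Our main result assumes neither a global quotient nor anything about the Betti numbers.

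\begin{theorem}\label{main}
Let $X$ be an irreducible symplectic manifold of dimension $2n\ge6$. Let $f:X\to Y$ be a bimeromorphic morphism onto a normal K\"ahler space, whose exceptional locus is a prime divisor $E$. Assume that
\begin{enumerate}[{\rm (i)}]
\item $Y$ has quotient singularities,
\item $E$ is singular.
\end{enumerate}
Then $f$ is one of the morphisms of Example \ref{hc}.
\end{theorem}

\begin{corollary}\label{num}
Condition {\rm (ii)} may be replaced by $|E^{2n}|\ge4^n(2n)!$. In particular, under {\rm (i)}, the single equality
\[
E^{2n}=(2n-1)!!\,(8-8n)^n
\]
implies that $X\cong\Hilb^n(T)$ for a K3 surface $T$.
\end{corollary}

For $n=2$ this number is $192$. Thus Theorem \ref{nagai} extends to every higher dimension, where the divisibility of $E$ becomes a consequence. We return to fourfolds in \S\ref{four}.

\begin{remark}
Neither condition can be omitted. The exceptional divisor of O'Grady's sixfold satisfies (ii), and it is even $2$-divisible \cite{R}. Some moduli spaces of sheaves on K3 surfaces, of dimension six, have Brill--Noether contractions satisfying (i) in which $E$ is a $\mathbb P^1$-bundle over a smooth fourfold (cf.\ \cite{Ma}). We do not classify the contractions with smooth $E$.
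\end{remark}

As in \cite{Na}, we apply the decomposition theorem to a cover of $Y$. The difficulty is that $Y$ may have holonomy $\Sp(n)$. In that case we restrict the curvature identities of Rozansky--Witten theory \cite{Kap,HS} to the singular strata. For $n\ge5$ they force the isotropy groups to be abelian, and for $n=3,4$ we combine them with Riemann--Roch. Finally, a Lefschetz theorem shows that $E$ cannot cross itself.

\subsection*{Notation}
We regard $Y$ as an orbifold, with isotropy groups $G\subset\Sp(V)$. A \emph{reflection} is an element whose fixed space, its \emph{mirror}, has codimension two. The \emph{rank} of $G$ is half the codimension of $V^G$. We call $G$ \emph{irreducible} if $V/V^G$ has no proper nonzero invariant symplectic subspace. We say that $G$ is of \emph{Young type} if it is a product of symmetric groups, each acting on its own summand $\CC^2\otimes\CC^{m-1}$ of $V/V^G$.

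Since $Y$ is a rational homology manifold, $H^2(X,\mathbb R)=f^*H^2(Y,\mathbb R)\oplus\mathbb RE$. So $-E$ is $f$-ample and $X=\operatorname{Proj}\bigoplus_k f_*\OO(-kE)$. These ideals are determined in codimension two, where crepant resolutions are unique. Hence $Y$ determines $X$, and each $V/G$ has a projective symplectic resolution. We use the following facts about such groups.
\begin{enumerate}[(a)]
\item $G$ is generated by reflections \cite{V1}. In particular $\Sing Y=f(E)$ is irreducible of codimension two.
\item If $G$ is irreducible of rank $m\ge3$, then $G=\fS_{m+1}$, or $G=K\wr\fS_m$ with $1\ne K\subset SL_2(\CC)$ \cite{Bel,BSc,BST}.
\end{enumerate}
Conversely, if a compact K\"ahler symplectic orbifold $M$ has isotropy of Young type, the local Hilbert--Chow morphisms glue to a K\"ahler crepant resolution $\widehat M\to M$.

\section{Geometry of the universal cover}\label{cover}

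We recall the decomposition theorem for orbifolds.

\begin{theorem}[\cite{C}]\label{dec}
Every K\"ahler class on a compact symplectic orbifold $M$ contains a hyper-K\"ahler metric. A finite orbifold cover of $M$ is the Riemannian product of a torus and of simply connected orbifolds with holonomy groups $\Sp(n_i)$.
\end{theorem}

We call $M$ \emph{irreducible} if there is just one factor and it is not a torus. Then $H^{0,*}(M)$ is generated by $\bs$, and every connected finite cover has $\chi(\OO)=\frac12\dim M+1$. If the isotropy is of Young type, it follows that $\widehat M$ is simply connected, so it is an irreducible symplectic manifold.

\begin{proposition}\label{P1}
Assume $n\ge3$ and {\rm (i)}. If $Y$ is not irreducible, then $f$ is a Hilbert--Chow morphism.
\end{proposition}

\begin{proof}
Write $Y=\widetilde Y/\Gamma$, where $\Gamma=\pi_1(X\setminus E)$, and let $\Sigma\subset\widetilde Y$ be the preimage of $\Sing Y$. The components of $\Sigma$ form one orbit. As $\pi_1(X)=1$, the group $\Gamma$ is generated by meridians of $E$, each of which fixes a component pointwise. As $h^{2,0}(X)=1$, either $\widetilde Y=\CC^{2n}$, or $\widetilde Y$ is a product of at least two compact factors permuted transitively by $\Gamma$.

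\emph{The product case.} Some generator moves a factor and has a fixed locus of codimension two. So the factors are copies of a surface $T$, and every component of $\Sigma$ is a graph $\{x_j=\varphi(x_i)\}$. Since no component has the form $\{x_i=p\}$, the surface $T$ is a smooth K3 surface. For the same reason $\Gamma$ contains no element $(\varphi,1,\dots,1)\neq1$: a symplectic automorphism of $T$ of finite order has at least two fixed points \cite{Ni}.

Identify the factors so that $\fS_n\subset\Gamma$, and let $K$ be generated by the automorphisms $\varphi$ which occur in the graphs. Taking the commutator of $(\varphi,\varphi^{-1},1,\dots)$ and $(\psi,1,\psi^{-1},\dots)$ shows that $K$ is abelian. Therefore $\Gamma$ contains all $(\varphi_i)\in K^n$ with $\prod\varphi_i=1$.

A point whose coordinates lie in distinct $K$-orbits is outside $\Sigma$, so its stabilizer is trivial. If $K\ne1$ is cyclic, two fixed points of a generator contradict this. If $K$ is not cyclic, choose $\varphi,\psi$ generating $(\ZZ/p)^2$. The stabilizers in $K$ are cyclic, so fixed points of $\varphi$, $\psi$ and $(\varphi\psi)^{-1}$ lie in three distinct orbits, again a contradiction. Thus $K=1$ and $Y=T^n/\fS_n$.

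\emph{The flat case.} Identify $\widetilde Y$ with the quaternionic space $\mathbb H^n$. The linear part of $\Gamma$ acts irreducibly, because $h^{2,0}=1$. Let $H$ be an irreducible isotropy group of rank less than $n$. Some reflection of $\Gamma$ has a root which is neither contained in nor orthogonal to the span of the roots of $H$. Its mirror meets the fixed space of $H$. So $H$ lies in an irreducible isotropy group of the next rank, and eventually in one of rank $n$.

This last group is not $K\wr\fS_n$. Indeed, the irreducibility of $\Sing Y$ would give $|K|=2$. But on both projective symplectic resolutions of $\CC^4/(K\wr\fS_2)$, the sum of the exceptional divisors has degree zero on the flopping curves \cite[Theorem 1.1]{AW2}, whereas $-E$ is $f$-ample. By (b), all isotropy groups are of Young type, and one of them is $W=\fS_{n+1}$. Take its fixed point as the origin.

Suppose that a reflection $t\in\Gamma$ has a root $\rho=(\rho_0,\dots,\rho_n)$, with $\sum\rho_a=0$ and $|\rho|^2=2$, which is not proportional to a root of $W$. Its mirror meets that of each transposition $(ab)$. Hence $|\rho_a-\rho_b|$ is $0$ if $t$ commutes with $(ab)$, and $1$ otherwise. Choose $i$ with $\rho_i\ne0$. Then $t$ and the stabilizer $\fS_n$ of $i$ have a common fixed point, so they lie in a group of Young type. Thus $t$ commutes with all but at most $n-1$ transpositions of $\fS_n$, and
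\[
2(n+1)=\sum_{a<b}|\rho_a-\rho_b|^2\le(n-1)+n ,
\]
which is absurd.

So $\Gamma=L\rtimes W$ for a lattice $L$. The group $L_0=\{\lambda\in\CC^2\mid\lambda\otimes\alpha\in L\}$ does not depend on the root $\alpha$ of $W$. As $\Gamma$ is generated by reflections, $L=\sum_\alpha L_0\otimes\alpha$. Hence $Y$ is the second quotient of Example \ref{hc}, with $A=\CC^2/L_0$.
\end{proof}

\section{Geometry of the fixed loci}

The first aim of this section is the following proposition.

\begin{proposition}\label{P2}
Let $M$ be an irreducible orbifold of dimension $2n\ge6$ whose isotropy groups are generated by reflections. Then all reflections have order two, and an isotropy group of rank two is $\fS_2\times\fS_2$ or $\fS_3$. The latter occurs only if $n\le4$.
\end{proposition}

For a form or class $\varphi$ of type $(2k,2k)$ on a hyper-K\"ahler orbifold $Z$ of dimension $2m$, define $\Lambda\varphi$, of type $(0,2k)$, by
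\[
\varphi\,\frac{\sigma^{m-k}}{(m-k)!}=\Lambda\varphi\,\frac{\sigma^m}{m!},
\]
with $\Lambda\varphi=0$ if $k>m$. This is contraction with the Poisson tensor. For $(1,1)$-forms we have Wick's rule: $\Lambda(\eta_1\cdots\eta_{2k})$ is the sum, over all pairings, of the products of the $\Lambda(\eta_i\eta_j)$. For $(2,2)$-classes put
\begin{gather*}
\cov(\varphi,\psi)=\Lambda(\varphi\psi)-\Lambda\varphi\,\Lambda\psi,\\
\Theta_Z=\Lambda c_2(Z),\qquad v_Z=\cov(c_2(Z),c_2(Z)).
\end{gather*}
The form $-\cov$ is the pairing induced by $\sigma$ on $\bigwedge^2\Omega_Z$.

The harmonic representative of a class in $H^{0,2}(Z)$ is parallel. We call the class \emph{positive} if this representative restricts to a positive multiple of $\bs$ on every quaternionic line. If a bundle $N$ has trace-free $SU(2)$-invariant curvature $F$, the form $\Lambda c_2(N)$ is given on the line through $x$ by a positive multiple of $|F(x,\cdot)|^2$.

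Let $M$ be a compact hyper-K\"ahler orbifold and $H\neq1$ a finite group. The pairs consisting of a point $y$ and an embedding $H\subset G_y$ form a compact orbifold, whose charts are the quotients of $V^H$ by the centralizer of $H$. We call its connected components \emph{fixed components}. A fixed component $Z$ is hyper-K\"ahler, and $Z\to M$ is a totally geodesic immersion, with normal bundle $N_Z$. Integrals over $Z$ are divided by the order of its generic isotropy group. We write $\overline Z$ for the underlying effective orbifold.

The curvature $R$ of $M$ is a $(0,1)$-form with values in $\Sym^3\Omega_M$. Its fibrewise Poisson bracket $\{R,R\}$ vanishes in $H^2(M,\Sym^4\Omega_M)$ \cite{Kap}. Along $Z$, invariance under $H$ gives $R=R_Z+a+\kappa$. Here $a$ has values in $\Omega_Z\otimes\mathfrak g$, with $\mathfrak g=(\Sym^2N_Z^*)^H$, and $\kappa$ has values in $(\Sym^3N_Z^*)^H$. The term $a$ is the curvature of $N_Z$. The purely normal component of the identity is
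\begin{equation}\label{MC}
\{a,a\}_{T_Z}+\{\kappa,\kappa\}_{N_Z}=0\quad\text{in }H^2(Z,\Sym^4N_Z^*),
\end{equation}
where the subscripts indicate the variables used in the bracket. Moreover $\Theta_M$ is a universal multiple of the complete contraction $\langle R,R\rangle$. Hence
\begin{equation}\label{D}
D_Z:=\Theta_M|_Z-\Theta_Z=3\Lambda c_2(N_Z)+\mathrm{const}\cdot\langle\kappa,\kappa\rangle,
\end{equation}
and both terms are pointwise non-negative.

\begin{lemma}\label{pos}
If $M$ is irreducible and $\dim Z>0$, then $D_Z$ is positive.
\end{lemma}

\begin{proof}
Apply Theorem \ref{dec} to $\overline Z$. On the torus factor $D_Z$ equals $\Theta_M$, which is a positive multiple of $\bs$. On any other factor it is a non-negative multiple of $\bs$. If this multiple is zero, then $N_Z$ is flat along that factor. Passing to the universal cover of a leaf, we obtain a compact simply connected hyper-K\"ahler orbifold $T$, immersed in $M$ with trivial normal bundle.

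Let $U$ be a tubular neighbourhood of $T$, \'etale over $M$. On the underlying spaces, $T\subset U$ is a local complete intersection with trivial normal sheaf, and $H^1(\OO_T)=0$. So its deformations are unobstructed. After shrinking $U$, they are the fibres of a submersion $(p_1,\dots,p_r)$ to a ball.

By Wirtinger's inequality the fibres are complex for all the induced complex structures \cite{V2}. Therefore $\Omega_M$ has zero mean curvature along them, and the $dp_i$ are parallel along the fibres by Bochner's argument. The Hessian of $p_i$ is symmetric, so every covariant derivative of $dp_i$ annihilates the fibres. Thus the $dp_i$ span a parallel subbundle on $U$. The metric is real analytic with holonomy $\Sp(n)$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $H$ be an irreducible isotropy group with $|H|>2$, and $Z$ a corresponding fixed component. The fibre of $\mathfrak g$ is the Lie algebra of the centralizer of $H$, hence $0$, $\CC$ or $\mathfrak{sl}_2$. In the last case the normal space is $U\oplus U$, with $U$ orthogonal of dimension at least two, and the quadrics $(z,z)$, $(z,w)$, $(w,w)$ are algebraically independent. So $\Sym^2\mathfrak g\to\Sym^4N_Z^*$ is injective in all cases, and it has a parallel left inverse.

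By \eqref{MC} and \eqref{D}, $D_Z$ is then a quadratic expression in $\kappa$. The components of $\kappa$ anticommute, while the top power of $D_Z$ is nonzero by Lemma \ref{pos}. Therefore
\begin{equation}\label{cubic}
\dim Z\le\operatorname{rk}(\Sym^3N_Z^*)^H .
\end{equation}
In rank one the right side is at most $2$ and the left side is at least $4$. So all reflections have order two.

In rank two, \eqref{cubic} shows that $H$ has a cubic invariant. Two distinct reflections generate a dihedral group, which has cubic invariants only if it is $\fS_3$. Thus any three reflections $s,t,r$ satisfy
\[
(st)^3=(tr)^3=(sr)^3=(strt)^3=1 .
\]
These relations define the group $(\ZZ/3)^2\rtimes\fS_3$, so $\langle st,sr\rangle$ is a $3$-group. It acts freely on $\CC^4\setminus0$, hence is cyclic, of order at most three. It follows that $H=\fS_3$. This group has four cubic invariants, so $2n-4\le4$.
\end{proof}

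From now on the isotropy of $M$ is of Young type. Let $S$ be the orbifold of pairs $(y,s)$ with $s\in G_y$ a reflection. Let $C$ and $B$ be the orbifolds of triples $(y,s,t)$, where $s,t$ are reflections and $st$ has order two and three respectively. Let $N$ be the normal bundle of $S$, and put
\[
\nu=c_2(N),\qquad \varepsilon=\tfrac13\Lambda\nu\in H^{0,2}(S).
\]
We use the same letters for their pull-backs. The normal bundle of $B$ in $M$ is $N\oplus N$, and its normal bundle in $S$ is $N$.

\begin{lemma}\label{val}
On $S$ we have
\[
\Theta_M=\Theta_S+9\varepsilon,\qquad v_M=v_S-78\varepsilon^2 .
\]
On $B$, with $\Lambda$ taken on $B$, we have
\[
\Lambda\nu=2\varepsilon,\qquad\Theta_M=\Theta_B+16\varepsilon,\qquad v_M=v_B-124\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Let $Z$ be $S$ or $B$. Scale curvatures so that $c_2$ is the trace of the square. Write the curvature of $N$ as $F=\sum F^ae_a=\sum dz^iF_i$, where $e_a$ is a basis of $\mathfrak{sl}_2$ with $\tr(e_ae_b)=\delta_{ab}$. Put $Q_{ab}=\Lambda(F^aF^b)$. We claim that
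\begin{equation}\label{Q}
\begin{gathered}
\Lambda\nu=\tr Q,\qquad \cov(\nu,\nu)=2\tr Q^2,\\
\cov(c_2(Z),\nu)=4\tr Q^2-4(\tr Q)^2 .
\end{gathered}
\end{equation}
The first two formulas are Wick's rule. For the third, Wick's rule gives $2\sum\tr(\Lambda(R^k_lF)\Lambda(R^l_kF))$, where $R^k_l$ is the curvature matrix of $Z$. By the symmetry of $R_Z$ and the Bianchi identity for $N$ \cite{Kap}, $\Lambda(R^k_lF)$ is cohomologous to $\pm\sum_i\sigma^{ki}(F_iF_l+F_lF_i)$. Multiplying out, we get
\[
4\sum(Q_{ac}Q_{bd}-Q_{ad}Q_{bc})\tr(e_ae_be_ce_d).
\]
Now use $2\tr(e_ae_be_ce_d)=\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$.

On $S$ we have $\kappa=0$, so $D_S=9\varepsilon$. By \eqref{MC} the traceless part of $Q$ vanishes, that is, $Q_{ab}=\varepsilon\delta_{ab}$. Hence $\cov(\nu,\nu)=6\varepsilon^2$ and $\cov(c_2(S),\nu)=-24\varepsilon^2$. Restrict $c_2(M)$ as a class in $H^2(S,\bigwedge^2\Omega_M|_S)$. Its tangential part is $c_2(S)+\nu$, and it has no mixed part, by invariance under $s$. Its normal part must be $6\varepsilon\,\sigma|_N$, as we see by applying $\Lambda$. Therefore $v_M=v_S+(-48+6-36)\varepsilon^2$.

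On $B$, the classes $\Lambda\nu$, $\varepsilon$ and $D_B$ are universal linear combinations of $\langle a,a\rangle$ and $\langle\kappa,\kappa\rangle$. By \eqref{MC} they are universal multiples of $\langle\kappa,\kappa\rangle$. We read off their ratios from $M=T^3/\fS_3$, with $T$ a K3 surface. There $\overline S=T^2$ has the form $2\sigma_1+\sigma_2$, the surface $B=T$ has the form $3\sigma$, and $N$ is the tangent bundle of the first factor. So $\varepsilon=\Theta_T/6$, $\Lambda\nu=\Theta_T/3$ and $D_B=8\Theta_T/3$, as required.

To find $\tr Q^2$, take normal coordinates $z_1,z_2,w_1,w_2$ diagonalizing a $3$-cycle, with $\{z_1,w_2\}=\{w_1,z_2\}=1$. The quadratic invariants are $x=z_1w_1$, $y=z_2w_2$ and $h=z_1w_2+z_2w_1$. The invariant form on them has nonzero values $(h,h)=1$ and $(x,y)=-\frac12$. The cubic invariants $p_i=z_1^{3-i}z_2^i+w_1^{3-i}w_2^i$ satisfy
\begin{align*}
\{p_0,p_1\}&=6x^2,&\{p_0,p_2\}&=6xh,&\{p_0,p_3\}&=9h^2-18xy,\\
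\{p_2,p_3\}&=6y^2,&\{p_1,p_3\}&=6yh,&\{p_1,p_2\}&=10xy-h^2.
\end{align*}
Write $\kappa=\sum\xi_ip_i$ and $\xi=\xi_0\xi_1\xi_2\xi_3$. By \eqref{MC}, $Q$ is cohomologous to a constant multiple of $Q'=\sum_{i<j}\xi_i\xi_j\{p_i,p_j\}$. We compute
\begin{gather*}
(\tr Q')^2=(18\xi_0\xi_3-6\xi_1\xi_2)^2=-216\,\xi,\\
\tr Q'^2=2(9+9-\tfrac{63}2)\xi=-27\,\xi .
\end{gather*}
So $\tr Q^2=\frac18(\tr Q)^2=\frac12\varepsilon^2$. Then \eqref{Q} gives $\cov(\nu,\nu)=\varepsilon^2$ and $\cov(c_2(B),\nu)=-14\varepsilon^2$. This time $c_2(M)$ has tangential part $c_2(B)+2\nu$ and normal part $6\varepsilon\,\sigma|_{N_B}$. Hence $v_M=v_B+(-56+4-72)\varepsilon^2$.
\end{proof}

Along $C$, the component of $R$ which is linear in the normal space of $s$ and quadratic in that of $t$ vanishes, by invariance under $s$. So the class $\varepsilon$ for the reflection $t$ of $\overline S$ is the restriction of the class $\varepsilon$ for the reflection $t$ of $M$.

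\begin{lemma}\label{Sirr}
Suppose that $M$ is irreducible, $n\ge3$, $S$ is connected, and $B\cup C\ne\emptyset$. Then the resolution $\widehat S$ of $\overline S$ is an irreducible symplectic manifold. If $n\ge4$, then $\overline S$ is irreducible.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $B$ or $C$, and $N'$ its normal bundle in $S$. By Lemmas \ref{pos} and \ref{val}, $\varepsilon$ is positive, and so is $\Lambda c_2(N')$ on $Z$. Thus the curvature of $N'$ does not annihilate any nonzero parallel quaternionic subbundle of $T_Z$. In particular $S$ is not flat.

Suppose that a finite cover of $\overline S$ is a product of at least two factors $T_i$, and lift $Z$ to it. The projectors onto the factors give parallel maps $N'\to T_Z$. If they all vanish, then $N'$ is tangent to one factor and flat along the others, which is excluded. So $N'$ is isomorphic to a parallel subbundle of $T_Z$. Its curvature annihilates the orthogonal complement, hence $N'\cong T_Z$. It follows that $n=3$, that there are two non-flat factors, and that $Z\to T_i$ is a local homothety. Write $\sigma_i|_Z=\lambda_i\sigma|_Z$, with $\lambda_1+\lambda_2=1$. Then $\Theta_{T_i}|_Z=\Theta_Z/\lambda_i$.

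If $Z\subset B$, then $\Theta_Z=2\varepsilon$. Lemma \ref{val} gives $\Theta_M|_Z=9\Theta_Z$ and $\lambda_1^{-1}+\lambda_2^{-1}=\frac92$. We may assume $\lambda_2=\frac13$. The component of $D_S$ along $T_2$ then restricts to $(9\lambda_2-\lambda_2^{-1})\Theta_Z=0$, contrary to Lemma \ref{pos}.

So $Z\subset C$, and the reflection $t$ does not preserve the two factors. Hence $h^{2,0}(\widehat S)=1$ and $\chi(\OO_{\widehat S})=3$. The universal cover of $\widehat S$ is compact with $\chi(\OO)\le4$, so $\widehat S$ is simply connected.
\end{proof}

\section{Numerical invariants of the fixed loci}\label{numer}

For $\dim Z=2m$ we call $\mu(Z)=\int_Z(\sigma\bs)^m/m!$ the \emph{mass} of $Z$. We identify a class $\lambda\bs^k$ with the number $\lambda$. We shall use the following known results.

\begin{theorem}\label{known}
Let $W$ be an irreducible symplectic manifold of dimension $2m\ge4$.
\begin{enumerate}[{\rm (i)}]
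\item {\rm(\cite{HS,NW,J})} For a line bundle $L$, put $y=\frac12\Lambda c_1(L)^2+\frac1{12}\Theta_W$. Then $\chi(L)$ is a polynomial in $y$ with the parity of $m$, and
\[
\chi(L)=\mu(W)\Big(\frac{y^m}{m!}+\frac{v_W}{576}\frac{y^{m-2}}{(m-2)!}+\cdots\Big).
\]
\item {\rm(\cite{HS,J})} $\int_W\td^{1/2}=\mu(W)(\Theta_W/24)^m/m!<1$.
\item {\rm(\cite[\S2]{BS})} $v_W\ge-2\Theta_W^2/(2m+1)$.
\item {\rm(\cite{HS,G})} If $m=2$, then $\beta:=\mu(W)\Theta_W^2=992-4b_2+b_3$ is a multiple of $4$ in $[900,1048]$. Hence $v_W=(\tau-2)\Theta_W^2$, where $\tau=1728/\beta$ satisfies $\frac85<\tau<2$.
\end{enumerate}
\end{theorem}

The second coefficient in (i) comes from the local curvature identity $576\,\Lambda\td_4=2\Theta^2+v$. Part (iii) is the Hodge--Riemann inequality for the primitive class of the form $c_2-\lambda(\omega_I^2+\omega_J^2+\omega_K^2)$. The identity holds on any hyper-K\"ahler orbifold, and the inequality on an irreducible one, with the same proofs (cf.\ \cite[\S3]{BS}).

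For an immersed hyper-K\"ahler suborbifold $Z'\to Z$ of codimension two, put $\gamma(Z'/Z)=\Lambda[Z']\in H^{0,2}(Z)$. Its mean value, obtained by integrating against $\sigma^m\bs^{m-1}$, is $\mu(Z')/\mu(Z)$. Let $U$ be a tubular neighbourhood of $S$, \'etale over $M$. Then $\gamma(S/M)$ is the push-forward of a compactly supported class $\gamma_U$. Put $c=\gamma_U|_S$.

\begin{lemma}\label{gysin}
{\rm (i)} Let $Z$ be a fixed component of a group $H$ generated by reflections. Then $\gamma(S/M)|_Z$ is the sum of one pull-back of $c$ for each reflection of $H$, and of the classes $w\,\gamma(Z'/Z)$. Here $Z'$ runs over the components of the orbifold of pairs $(z,r)$, with $r\in G_z\setminus H$ a reflection. The weight $w$ is $1$ if $r$ commutes with $H$. It is $\frac43$ if $H\subset\langle H,r\rangle$ is $\fS_2\subset\fS_3$, and $\frac32$ if it is $\fS_3\subset\fS_4$.

{\rm (ii)} The classes $c$ and $\varepsilon$ have the same mean value on $S$.
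\end{lemma}

\begin{proof}
(i) If $x_1,x_2$ are local equations of the mirror of $r$, then $\gamma_U$ comes from the local cohomology class $\{x_1,x_2\}/(x_1x_2)$. The sheets of $U$ with $r\in H$ contribute $c$. The other mirrors are transversal to $Z$. They contribute $\gamma(Z'/Z)$ multiplied by the ratio of the Poisson brackets of $x_1,x_2$ on $M$ and on $Z$. This ratio is $|\rho|^2/|\rho'|^2$, where $\rho$ is a root of $r$ and $\rho'$ is its projection to $V^H$.

(ii) Divide $U$ locally by $s$ and blow up the image of $S$. The result $U'$ is symplectic, and its structure sheaf has the same cohomology as that of $U$, with or without compact supports. Let $\eta$ be a compactly supported $(1,1)$-form representing half the exceptional divisor $\mathbb P(N)$. Then $\int_{U'}\eta^2\alpha=-\int_S\alpha$ and $\int_{U'}\eta^4\alpha=\int_S\nu\alpha$ for classes $\alpha$ from $U$. So both $\gamma=\gamma_U$ and $\gamma=\gamma':=-\Lambda\eta^2$ satisfy
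\[
\int\gamma\,\alpha\,\frac{\sigma^n}{n!}=\int_S\alpha\,\frac{\sigma^{n-1}}{(n-1)!}\qquad(\alpha\in H^{2n-2}(U,\OO)).
\]
Omitting the powers of $\sigma$ and $\bs$, we get
\[
\int_Sc=\int\gamma'\gamma_U=\int_S\gamma'=\int\gamma'^2 .
\]
By Wick's rule $\Lambda\eta^4=3\gamma'^2$, so the last integral is $\frac13\int_S\Lambda\nu$.
\end{proof}

\begin{lemma}\label{RR}
Suppose that $\widehat M$ is irreducible symplectic, of dimension $2m\ge4$. Let $d$, $a$, $\frac32b$ be the masses of $S$, $C$, $B$ divided by $\mu(M)$. Then $\Theta_{\widehat M}=\Theta_M+3d$. If the K\"ahler class of $M$ is proportional to a rational class, then
\[
v_{\widehat M}=v_M+18a+32b-18d^2 .
\]
\end{lemma}

\begin{proof}
Resolving a surface singularity of type $A_1$ increases $c_2$ by $2-\frac12$, and $S$ has generic isotropy of order two. This proves the first formula.

For the second, we compute the Hilbert polynomial of an ample line bundle on the underlying space of $M$, both on $\widehat M$ and by Kawasaki's formula \cite{Kaw}. The characteristic forms on $M$ are $SU(2)$-invariant, so we may replace the K\"ahler class by $\sqrt x(\sigma+\bs)$. Fujiki's relations allow the same replacement on $\widehat M$. The reflections contribute
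\[
\tfrac14\big(1+\tfrac1{12}c_2(S)+\tfrac14\nu+\cdots\big),
\]
and $\Theta_S+3\Lambda\nu=\Theta_M$. The products of two commuting reflections have relative mass $a/2$ and weight $1/16$. The $3$-cycles have relative mass $b/2$ and weight $1/9$. The coefficient of $\mu(M)x^{m-2}/(m-2)!$ is therefore
\[
\frac{2\Theta_{\widehat M}^2+v_{\widehat M}}{576}
=\frac{2\Theta_M^2+v_M}{576}+\frac{d\,\Theta_M}{48}+\frac a{32}+\frac b{18}.\qedhere
\]
\end{proof}

Now assume the hypotheses of Lemma \ref{Sirr}, and that the K\"ahler class is proportional to a rational class. Since $h^{2,0}(S)=1$, we can scale $\sigma$ so that $c=\varepsilon=1$. Define $d,k,j$ by
\[
\mu(S)=d\,\mu(M),\qquad\mu(C)=k\,\mu(S),\qquad\mu(B)=\tfrac32j\,\mu(S).
\]
Let $k_2\,\mu(S)$ be the mass of the orbifold of ordered triples of distinct commuting reflections. Let $p\,\mu(B)$ be the mass of the triples $(s,t,r)$ with $(s,t)\in B$ and $r$ commuting with both. We put $p=0$ if $j=0$.

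Apply Lemma \ref{gysin} on $S$. Then apply it on $C$, keeping only the reflections $r\neq s$ which commute with $s$; their contributions add up to $\gamma(C/S)=k$. Taking mean values, we obtain
\begin{equation}\label{dk}
d=1+k+2j,\qquad k^2=k+k_2+2jp .
\end{equation}
Suppose $j>0$, and work on $B$, with $s=(12)$ and $t=(23)$. The reflections $(14)$, $(24)$, $(34)$ contribute the same mean value $j'\ge0$, and only the last commutes with $s$. So $d=3+p+3j'$ and $k=p+j'$. Hence
\begin{equation}\label{jp}
j'=j-1\ge0,\qquad p=k-j+1,\qquad d=3j+p\qquad(j>0).
\end{equation}
Finally, Lemmas \ref{val} and \ref{RR} and \eqref{dk} give
\begin{equation}\label{inv}
\begin{aligned}
\Theta_{\widehat M}&=\Theta_M+3d,& v_{\widehat M}&=v_M-18d-4dj,\\
\Theta_{\widehat S}&=\Theta_M-9+3k,\quad& v_{\widehat S}&=v_M+78-18k-4jp .
\end{aligned}
\end{equation}

\section{Conclusion of the proof of Theorem \ref{main}}

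The theorem will follow from the next proposition.

\begin{proposition}\label{P3}
Let $M$ be an irreducible orbifold of dimension $2n\ge6$ with isotropy of Young type. Then distinct reflections in an isotropy group belong to distinct components of $S$. In particular the isotropy groups are abelian, and the exceptional divisor of $\widehat M\to M$ has simple normal crossings.
\end{proposition}

We need a Lefschetz theorem, which we prove by the Morse theoretic method of Andreotti--Frankel and Bott. Part (i) is a topological counterpart of Verbitsky's vanishing theorem \cite{V4}.

\begin{lemma}\label{lef}
Let $W$ be an irreducible symplectic manifold of dimension $2m$, with a hyper-K\"ahler metric.
\begin{enumerate}[{\rm (i)}]
\item Let $E\subset W$ be a prime divisor, and $W'\not\subset E$ a connected compact complex submanifold of codimension $r<m$. Then $W'\cap E\ne\emptyset$, and $\pi_i(W',W'\cap E)=0$ for $i<m-r$.
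\item Let $Z\subset W$ be a compact hyper-K\"ahler submanifold of complex codimension two. Then $\pi_i(W,Z)=0$ for $i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the complement of the subvariety has an exhaustion function $\psi$ whose Hessian has at least $l$ positive eigenvalues at each critical point, and that this remains true after a small perturbation. By Morse theory for $-\psi$, the manifold is obtained from arbitrarily small neighbourhoods of the subvariety by attaching cells of dimension at least $l$. So it suffices to find $\psi$.

(i) The harmonic form representing $E$ is $\lambda\omega+\theta$, with $\lambda>0$ and $\theta$ invariant under $SU(2)$. The eigenvalues of $\theta$ come in opposite pairs. Give $\OO(E)$ the metric with this curvature, and put $\psi=-\log|s_E|^2$. Its Levi form has at least $m-r$ positive eigenvalues on $W'\setminus E$. In particular it has no maximum there.

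(ii) The current of integration on $Z$ is closed and $SU(2)$-invariant. So the conjugate $\zeta$ of its contraction by $\Lambda$ is a $\partial$-closed and $\partial_J$-closed $(2,0)$-current. Its harmonic part is $\lambda\sigma$ with $\lambda>0$. The $\partial\partial_J$-lemma \cite{V3} gives a real distribution $\psi$ with $\partial\partial_J\psi=\lambda\sigma-\zeta$. Taking traces, we see that $\psi$ is a Green potential of $Z$. It is smooth outside $Z$ and tends to $+\infty$ along $Z$. Outside $Z$, the equation says that the Hessian of $\psi$ has positive trace on every quaternionic line \cite{AV}. A real subspace of codimension less than $m$ contains such a line, so the Hessian has at least $m$ positive eigenvalues.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We use induction on $n$. Fix a component of $S$ and resolve the factors of the isotropy groups which belong to the other components. The resulting orbifold is again irreducible. Otherwise the tangent bundle of a finite cover of $M_{\rm reg}$ would have a non-scalar holomorphic endomorphism, which extends by Hartogs' theorem and is parallel by Bochner's. So we may assume that $S$ is connected. We suppose that $B\cup C\neq\emptyset$ and derive a contradiction.

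Choose a rational class whose $(1,1)$-part is K\"ahler, and take the hyper-K\"ahler metric with this K\"ahler class. The rational class is proportional to the K\"ahler class of an induced complex structure. We pass to this structure, which does not affect the assertion. Then \eqref{dk}--\eqref{inv} hold. Let $E$ be the exceptional divisor of $\widehat M$.

\medskip\noindent\emph{Step 1: $n=3$.}
Put $u=\Theta_{\widehat S}$ and $v_{\widehat S}=(\tau-2)u^2$, so that $\frac85<\tau<2$. By \eqref{dk}--\eqref{inv},
\[
\Theta_{\widehat M}=u+12+6j,\qquad v_{\widehat M}=v_{\widehat S}-96-36j-12j^2 .
\]
By Theorem \ref{known}(i), the equalities $\chi(\OO_{\widehat S})=3$ and $\chi(\OO_{\widehat M})=4$ read
\[
\mu(S)\,\tau u^2=864,\qquad
\mu(M)\,\Theta_{\widehat M}(2\Theta_{\widehat M}^2+3v_{\widehat M})=82944 .
\]
Dividing, we get
\begin{equation}\label{six}
96d=(u+12+6j)\Big(3-\frac4\tau+\frac{24(j+2)}{\tau u}+\frac{36j(j+5)}{\tau u^2}\Big).
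\end{equation}

Suppose $j>0$, so that $j\ge1$ and $d\ge3j$. The resolution of $B$ is a union of tori and of some number $h\ge0$ of K3 surfaces. Computing its second Chern number, we find
\[
h=\frac{\mu(B)(\Theta_M-16+3p)}{24}=\frac{54j(u-4-3j)}{\tau u^2}.
\]
Whether $h=0$ or $h\ge1$, it follows that $3j+4\le u\le34j$. By \eqref{six},
\[
288j\le(u+12+6j)\Big(1+\frac{15(j+2)}u+\frac{45j(j+5)}{2u^2}\Big).
\]
The right side is convex in $u$. At $u=3j+4$ it is at most $25j(1+\frac{45}7+\frac{45}{14})<267j$, since $7j(j+5)\le(3j+4)^2$. At $u=34j$ it is at most $130j$. This is a contradiction.

So $j=0$ and $k>0$. Then $k_2=k(k-1)$, and the number of K3 surfaces in the resolution of $\overline C$ is
\[
h=\frac{4\mu(C)(\Theta_M-18+3(k-1))}{24}=\frac{144k(u-12)}{\tau u^2}.
\]
Hence $u\ge12$. Equation \eqref{six} becomes
\[
96k\tau u=(3\tau-4)u^2-60\tau u+576 .
\]
The right side is negative at $u=12$, so $h\ge1$. It is also less than $(3\tau-4)u^2$, so $h<3(3\tau-4)/(2\tau^2)<1$. This settles the case $n=3$.

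\medskip\noindent\emph{Step 2: $n=4$ and $j>0$.}
By induction $\overline S$ has abelian isotropy, so $p=0$. Hence $B$ is a manifold, and the only possible non-abelian isotropy groups of $M$ are $\fS_3$ and $\fS_4$. If $j>1$, then $\fS_4$ occurs, and Lemma \ref{gysin} on its fixed locus gives $d=6$. Thus $(j,k,d)$ is $(1,0,3)$ or $(2,1,6)$.

Any two components of $B$ meet in $S$, because the product of their classes $\gamma$ is a positive multiple of $\bs^2$. In $\fS_3$ and $\fS_4$, the reflections not commuting with $s$ are conjugate under the centralizer of $s$. Therefore $B$ is connected.

Put $u=\Theta_B=\Theta_M-16$. As $\Theta_B$ is a multiple of $\bs$, the fourfold $B$ is flat, a product of two K3 surfaces, or irreducible symplectic. In each case $v_B\le0$. So
\[
-124\ge v_M\ge-\tfrac29(u+16)^2,
\]
and $u>7.5$. Hence $v_B=(\tau-2)u^2$, where either $\chi(\OO_B)=3$ and $\frac85<\tau<2$, or $\chi(\OO_B)=4$ and $\tau=2$.

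Suppose $j=2$. Then $k_2=0$, so $\overline C$ is a smooth fourfold, of mass $\frac43\mu(B)$. Applying Lemma \ref{val} to $M$ and to $\overline S$, we find $\Theta_C=u-2$ and $v_C=v_B+32$. Therefore
\[
\chi(\OO_{\overline C})=\frac43\chi(\OO_B)\Big(1-\frac{8u-40}{\tau u^2}\Big),
\qquad0<\frac{8u-40}{u^2}\le\frac25 .
\]
This number lies strictly between $3$ and $4$, or strictly between $4$ and $6$. But every component of $\overline C$ has $\chi(\OO)=3$ or $4$, since $\Theta_C>0$. So $j=1$.

Now $\overline S$ is a smooth sixfold containing $B$, and it maps homeomorphically onto $\Sing M$. We claim that $E$ is $2$-divisible. The $SO(3)$-bundle $\operatorname{ad}N$ descends to $\overline S$. Its class $w_2$ vanishes on $B$, where $N$ is a vector bundle. By Lemma \ref{lef}(ii), $w_2=0$.

Locally over $M$ the divisor $E$ is $2$-divisible, and the fibres of $\widehat M\to M$ are simply connected. So $E\bmod2$ is the pull-back of a class $w$ on the underlying space of $M$. Over $\overline S\setminus B$, the divisor $E$ is the sphere bundle of $\operatorname{ad}N$, and $\OO_E(E)$ is the relative canonical bundle. Hence $w=w_2=0$ on $\overline S\setminus B$, and therefore on $\overline S$. Thus $E\bmod2$ restricts to zero on $E$. By Lemma \ref{lef}(i), $E=2\delta$.

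The corresponding double cover of $M$ is irreducible, and its holomorphic Euler characteristic is $5+\chi(-\delta)$. So $\chi(-\delta)=0$. We have $\Lambda\delta^2=-d=-3$, and by \eqref{inv}
\[
\Theta_{\widehat M}=u+25,\quad v_{\widehat M}=v_B-190,\quad
\Theta_{\widehat S}=u+7,\quad v_{\widehat S}=v_B-46 .
\]
By Theorem \ref{known}(i), the equalities $\chi(\OO_{\widehat M})-\chi(-\delta)=5$ and $\chi(\OO_{\widehat S})=4$ become
\begin{align*}
5\cdot13824&=\mu(M)(u+16)\big((3\tau-4)u^2+64u+104\big),\\
13824&=\mu(M)(u+7)\big((3\tau-4)u^2+28u-40\big).
\end{align*}
Since $u>7.5$ and $3\tau-4>\frac45$, we reach the contradiction
\[
5=\frac{u+16}{u+7}\Big(1+\frac{36u+144}{(3\tau-4)u^2+28u-40}\Big)<\frac53\cdot3 .
\]

\medskip\noindent\emph{Step 3: $n\ge4$.}
By Step 2 and Proposition \ref{P2}, $B$ is empty. Let $C_1,\dots,C_m$ be the components of $C$, so that $m\ge1$. By induction they are embedded in $\overline S$, and the corresponding divisors in $\widehat S$ have simple normal crossings. Since $\dim\widehat S\ge6$, Lemma \ref{lef}(i) shows that any two of these divisors have connected intersection, and that any three meet. The same then holds for the $C_a$.

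For distinct reflections $s,t\in G_y$, let $\ell(s,t)$ be the index of the component containing $(y,s,t)$. Put $\ell(s,s)=0$ and $I=\{0,\dots,m\}$. For fixed $s$, the map $\ell(s,\cdot)$ is injective. For $a,b\in I$, the quadruples $(y,s,t,r)$ with $\ell(s,t)=a$ and $\ell(s,r)=b$ form a nonempty connected set. So we can define $\pi_a:I\to I$ by $\pi_a(b)=\ell(t,r)$. Any three indices occur at a common point of $\overline S$, and therefore
\[
\pi_{\ell(t,r)}\circ\pi_{\ell(s,t)}=\pi_{\ell(s,r)},\qquad\pi_0=\mathrm{id}.
\]
Glue $\overline S\times I$ by $(y,s,b)\sim(y,t,\pi_{\ell(s,t)}(b))$. The result is a topological covering of $\Sing M$ of degree $m+1$. It is connected, because each sheet $a$ is glued to the sheet $\pi_a(a)=0$. The fibres of $E\to\Sing M$ are connected, so $\pi_1(E)\ne1$. But $\pi_1(E)=\pi_1(\widehat M)=1$ by Lemma \ref{lef}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{num}]
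Assume (i), and suppose that $f$ is not a Hilbert--Chow morphism. Then $Y$ is irreducible by Proposition \ref{P1}. Its isotropy is of Young type by Proposition \ref{P2} and (b), and $X=\widehat Y$. By Proposition \ref{P3}, every nontrivial isotropy group has order two and $E$ is smooth. This proves the theorem.

Put $d=\mu(S)/\mu(Y)$, so that $\Lambda E^2=-4d$. By Lemma \ref{gysin}, $\varepsilon$ has mean value $d$. As $\Theta_S$ is non-negative, $\Theta_Y\ge9d$, and hence $\Theta_X\ge12d$. Theorem \ref{known}(ii) gives $\mu(X)d^n<2^nn!$. By Wick's rule,
\[
|E^{2n}|=(2n-1)!!\,\mu(X)(4d)^n<(2n-1)!!\,8^nn!=4^n(2n)! .
\]
This proves the first assertion of the corollary. The second follows from $(n-1)^n\ge n!$ for $n\ge3$ and the values in Example \ref{hc}.
\end{proof}

\section{The case of fourfolds}\label{four}

In dimension four we keep the divisibility of $E$ and allow arbitrary singularities on $Y$. The condition $E^4=192$ can then be almost removed.

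\begin{proposition}
Let $f:X\to Y$ be a bimeromorphic morphism from an irreducible symplectic fourfold onto a normal K\"ahler space. Suppose that its exceptional locus is a prime divisor $E=2\delta$, with $-E$ relatively ample. Then either $f$ is a Hilbert--Chow morphism, or $b_2(X)\ge5$ and $E^4\in\{576,768,1728,2304\}$.
\end{proposition}

\begin{proof}
Suppose first that $\chi(\delta)=0$, that is, $c_2\delta^2=-72-\delta^4$. With $\beta$ as in Theorem \ref{known}(iv), Fujiki's relations give $3(c_2\delta^2)^2=\beta\delta^4$. So $\beta=3\delta^4+432+15552/\delta^4$. The only admissible solutions are $\beta=972$ with $\delta^4=36,144$, and $\beta=900$ with $\delta^4=48,108$. This is the second alternative.

Suppose that $\chi(\delta)\neq0$. The quasi-\'etale double cover $Y'\to Y$ defined by $\delta$ has $\chi(\OO_{Y'})=3+\chi(\delta)\neq3$. By the decomposition theorem \cite{BGL}, it has a quasi-\'etale cover which is a torus or a product of two surfaces. So $Y$ is an orbifold and is not irreducible. Its singularities in codimension two are of type $A_1$ or $A_2$ \cite{W}, and the divisibility of $E$ excludes $A_2$. Thus $\Theta_X=\Theta_Y+3d$ and $\Lambda\delta^2=-d$ as above, and Riemann--Roch gives
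\begin{equation}\label{chi}
3-\chi(\delta)=\Theta_Y\,\mu(S)/24 .
\end{equation}
We now follow \S\ref{cover}.

In the product case, $\Gamma$ is generated by the exchange of the factors of $T\times T$ and a group $K$ acting by $(\varphi,\theta\varphi)$, where $\theta^2=1$. Here $\chi(\delta)=1$, and \eqref{chi} reads $2=2/|K^\theta|$. So $\theta$ fixes only the identity, and $K$ is abelian of odd order. An element of prime order $3$, $5$ or $7$ has $6$, $4$ or $3$ fixed points, and no other odd order occurs \cite{Ni}. These points cannot form one $K$-orbit, since $|K|$ is odd and $K$ has no element of order $21$. As before, $K=1$.

In the flat case \eqref{chi} gives $\chi(\OO_{Y'})=6$. So the linear part of the subgroup defining $Y'$ has at least four invariant $2$-forms. It therefore acts on two isomorphic quaternionic lines with commutant $\CC$ or $\mathbb H$, and is cyclic. The linear part $W$ of $\Gamma$ is generated by one conjugacy class of reflections, so it is dihedral of order $2m$ with $m$ odd. The mirrors of two generating reflections meet, so $W$ is an isotropy group. By \cite{Bel}, $m=3$. We conclude as in Proposition \ref{P1}.
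\end{proof}

\begin{remark}
The class $\delta$ has degree $-1$ on a general fibre of $E$, so it spans an orthogonal summand of $H^2(X,\ZZ)$. In the second alternative its Beauville--Bogomolov square would be $-4$ or $-6$ for the deformation type of $\Hilb^2(T)$, and $-2$ or $-4$ for that of $K_2(A)$. The discriminant forms exclude this. So \cite{FWZ} removes the values $768$ and $1728$. The announced classification of fourfolds with $b_2\ge5$, reported in \cite[\S1]{FWZ}, would remove the other two.
\end{remark}

\end{document}
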